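\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\En}{\operatorname{En}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\good}{{\oplus}}
\newcommand{\bad}{{\ominus}}

\title{Constructing Ordered Groups from Positive and Negative Cycles:\\
A Proof of Kozachinskiy's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

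\begin{document}
\maketitle

\begin{abstract}
We prove that every prefix-independent winning condition that is positional for both players on finite arenas has the same ultimately periodic words as an energy condition over a totally ordered group. This was conjectured by Kozachinskiy. We obtain the corresponding classification for finite chromatic memory as well, for all conditions with finitely many residuals. Both results follow from a theorem on directed graphs: if the closed paths are divided into positive and negative ones, and the division is preserved by rotation and concatenation, then it is induced by a labeling of the edges in a totally ordered group. The proof resembles a method of Bohn and L\"oding, who derive the priorities of a parity automaton from the idempotent classes of a congruence on periods. We complete this congruence so that every path has an idempotent as its priority, and then combine the priorities into one ordered group.
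\end{abstract}

\section{Introduction}

Games of infinite duration on edge-labeled graphs are a standard model for the synthesis of reactive systems. Two players, Eve and Adam, move a token through an arena, and Eve wins if the sequence of labels belongs to a given set $W$ of infinite words, the winning condition. For parity conditions \cite{EJ91}, and for mean-payoff conditions on finite arenas \cite{EM79}, the winner can always use a positional strategy, which looks at the current vertex only. Conditions with this property for both players are called bi-positional, and one would like to know what they are.

If infinite arenas are allowed, there is an explicit answer. Colcombet and Niwi\'nski \cite{CN06} showed that the prefix-independent bi-positional conditions are the parity conditions. Bouyer, Randour and Vandenhove \cite{BRV23} extended this to strategies that use a finite automaton on the labels as memory (chromatic memory), and obtained the conditions accepted by deterministic parity automata.

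On finite arenas the class is much larger. Gimbert and Zielonka \cite{GZ05} characterized it by two closure properties, and this was extended to chromatic memory in \cite{BLORV22}. These results are criteria for testing a given condition. They do not say how to generate all conditions that pass the test. A candidate was proposed by Kozachinskiy \cite{Koz24}. He assigns to each letter an element of a totally ordered group, which need not be abelian, and lets Eve win if the products along the prefixes of the play contain an infinite strictly monotone subsequence in a fixed direction. These \emph{energy conditions over totally ordered groups} are prefix-independent and bi-positional on finite arenas. He conjectured that there are essentially no others:
\begin{quote}
\emph{Every prefix-independent condition that is bi-positional on finite arenas agrees on periodic words with an energy condition over a totally ordered group.}
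\end{quote}
Periodic words are the appropriate level of precision here. Two positional strategies on a finite arena produce an ultimately periodic play, so these words determine the winner of every finite game. To our knowledge, the conjecture has remained open.

Call a finite word $v$ positive if $v^\omega\in W$, and negative otherwise. For a bi-positional condition it is easy to order the finite words linearly by how useful they are in a positive period. The difficulty is to pass from the resulting ordered monoid to a group. The monoid is in general not cancellative, as parity conditions show, and even a cancellative totally ordered semigroup need not embed in a group \cite{Che53}. Moreover, a total order on a group has to assign signs to all expressions with inverses, in a way that is invariant under conjugation. The game prescribes signs only for expressions without inverses.

Our construction has a parallel in automata learning. Bohn and L\"oding \cite{BL24} recover the priorities of a parity automaton from the periodic words of its language. They identify two words if these behave alike as parts of periods, mark the idempotent classes as positive or negative, and use the marks to give every finite word a priority that can only become more significant when the word is extended. The priority mappings are then joined into one automaton. Our proof has a similar outline, for conditions that are not regular. The congruence now has infinitely many classes, and the necessary idempotents appear only after a completion. The outcome of the join is an ordered group.

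We prove the conjecture in this paper. The proof and its extensions consist of the following parts.
\begin{enumerate}
\item We consider \emph{signings} of a directed graph, that is, divisions of its closed paths into positive and negative ones that are preserved by rotation and concatenation. We show that every signing yields a linearly ordered set of idempotents at each vertex, the priorities, and that every path has a priority. The sign of a closed path is determined by comparing the path with its priority (Lemmas~\ref{lem:inverse} and~\ref{lem:priority}).
\item We extend the signs to closed walks that may traverse edges backwards, and deduce that every signing is induced by a labeling of the edges in a totally ordered group (Theorem~\ref{thm:group}).
\item We apply this to games. A condition with finitely many residuals for which a fixed finite chromatic memory suffices for both players on finite arenas has the same ultimately periodic words as an energy condition whose weights are produced by a finite automaton (Theorem~\ref{thm:games}). This is a counterpart of the theorem of \cite{BRV23} for finite arenas. The case of one state is Kozachinskiy's conjecture (Corollary~\ref{cor:conjecture}). We also show that every totally ordered group is needed in this classification (Proposition~\ref{prop:needed}).
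\end{enumerate}
After a discussion of related work, Section~\ref{sec:prelim} collects the definitions and the known facts that we use. Sections~\ref{sec:priorities}, \ref{sec:join} and~\ref{sec:games} contain the three parts above, and Section~\ref{sec:conclusion} concludes.

\subsection*{Related Work}

The closest work is \cite{Koz24}, where energy conditions over totally ordered groups are introduced in order to refute, for finite arenas, Kopczy\'nski's conjecture on unions of positional conditions \cite{Kop06}. The passage from games to a question about positive and negative periods is not new, see \cite{GZ05,Koz24}, and \cite{BLORV22,BRV23} for chromatic memory. We repeat it in Lemma~\ref{lem:gamesigning}. The exchange argument that makes the order on paths linear, Lemma~\ref{lem:cuts}(a), is of the kind used in \cite{CN06,GZ05}.

For arenas of arbitrary size, Ohlmann \cite{Ohl23} characterizes positionality for one player by universal graphs, and Casares and Ohlmann \cite{CO25} extend this to memory. Berthon and Le~Roux \cite{BLR26} study positional determinacy when the labels are on the vertices, where parity conditions on pairs of labels appear. These results concern different classes of conditions, and we do not use them.

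The congruence on periods is the progress congruence of Maler and Staiger \cite{MS97}. The idea of reading priorities off its positive and negative idempotent classes also appears in \cite[Section~4]{BL24}. The theorems of that paper assume a regular language, so we prove everything we need about priorities anew.

Several algebraic tools are borrowed. The completion in Section~\ref{sec:priorities} is the phase semantics of cyclic linear logic \cite{Gir87,Yet90}. In the commutative case, Jenei \cite{Jen22} decomposes linearly ordered structures of this kind into ordered abelian groups indexed by idempotents. Our Lemma~\ref{lem:inverse} is a non-commutative relative of his decomposition. The graphs in Section~\ref{sec:join} are the Sch\"utzenberger graphs of inverse semigroup theory \cite{Ste90}. The order that we build on them uses the Magnus order of free groups, and is modeled on the lexicographic orders of wreath products and on the orderability of free products \cite{Vin49}.

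\section{Preliminaries}\label{sec:prelim}

An alphabet $\Sigma$ is a non-empty set, which may be infinite. A \emph{condition} is a set $W\subseteq\Sigma^\omega$. Words of the form $uv^\omega$ with $u\in\Sigma^*$ and $v\in\Sigma^+$ are \emph{ultimately periodic}. We write $u\sim_W u'$ if $uw\in W\Leftrightarrow u'w\in W$ holds for all $w\in\Sigma^\omega$. We say that $W$ has \emph{finite index} if $\sim_W$ has finitely many classes (equivalently, $W$ has finitely many residuals), and that $W$ is \emph{prefix-independent} if there is only one class.

Graphs are directed, may be infinite, and may have parallel edges. A \emph{path} is a finite sequence of consecutive edges, and there is an empty path $\varepsilon_p$ at each vertex $p$. A \emph{loop} is a non-empty closed path. A \emph{walk} is defined like a path, but each of its \emph{steps} is an edge $a$ or a formal inverse $\bar a$, which traverses $a$ backwards. The reverse of a walk $w$ is written $\bar w$.

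A \emph{transition system} (TS) consists of a finite set of states, an initial state from which all states are reachable, and a total deterministic transition function over $\Sigma$. We also view it as a graph whose edges are the transitions. If $W$ has finite index, the classes of $\sim_W$ form a TS $\TT_W$.

An \emph{ordered group} is a group with a linear order that is invariant under multiplication from the left and from the right. The \emph{sign} of an element $g$ is $1$, $0$ or $-1$ according to whether $g>1$, $g=1$ or $g<1$. We write $F(X)$ for the free group on $X$. We use two textbook facts.

\begin{fact}[Magnus order, see {\cite[Chapter~3]{CR16}}]\label{fact:magnus}
For every linearly ordered set $X$ there is an order that makes $F(X)$ an ordered group with $x>1$ for all $x\in X$. These orders can be chosen such that every order isomorphism $X\to Y$ extends to an isomorphism of ordered groups $F(X)\to F(Y)$.
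\end{fact}

To obtain this order, expand $g\in F(X)$ as a power series in non-commuting variables by $x\mapsto 1+x$. Sort the monomials by degree and then lexicographically, and let $g>1$ if the first non-constant monomial that occurs has a positive coefficient. The first monomial exists because $g$ involves finitely many variables.

\begin{fact}[{\cite[Section~5.1]{How95}}]\label{fact:inverse}
Let $S$ be a semigroup whose idempotents commute and in which for every $s$ there is a $t$ with $sts=s$. Then every $s$ has a unique $s^{-1}$ with $ss^{-1}s=s$ and $s^{-1}ss^{-1}=s^{-1}$. Moreover, $(s^{-1})^{-1}=s$ and $(st)^{-1}=t^{-1}s^{-1}$. If $e$ is idempotent, then $e^{-1}=e$, and $ss^{-1}$ and $s^{-1}es$ are idempotent.
\end{fact}

An \emph{arena} is a finite graph without sinks whose edges are labeled by letters and whose vertices are divided between Eve and Adam. Starting at some vertex, the owner of the current vertex repeatedly chooses an outgoing edge. Eve wins if the resulting sequence of labels is in $W$, and Adam wins otherwise. A strategy is \emph{based on} a TS $\MM$ if its choice depends only on the current vertex and on the state that $\MM$ reaches on the labels seen so far. The condition $W$ is \emph{$\MM$-determined} if in every arena and from every vertex, one of the players has a winning strategy based on $\MM$. It is \emph{one-player $\MM$-determined} if this holds for the arenas in which all vertices have the same owner. It is \emph{bi-positional} if it is $\MM$-determined for the TS $\MM$ with one state. The definitions in the literature usually ask for a single strategy for the whole winning region. They imply the one-player property, which is all that our classification needs.

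A \emph{valuation} of a graph maps its edges to an ordered group. It extends to paths by taking products. For a TS $\TT$ with a valuation $\val$, the \emph{energy condition} $\En(\TT,\val)$ contains the words $w$ such that the values of the finite prefixes of the run on $w$ have an infinite strictly increasing subsequence. If $\TT$ has one state, then up to reversing the order this is an \emph{energy condition over a totally ordered group} in the sense of \cite{Koz24}.

\begin{lemma}\label{lem:energy}
Suppose that $u$ leads to the state $q$ of $\TT$ and that $v$ labels a loop $x$ at $q$. Then $uv^\omega\in\En(\TT,\val)$ if and only if $\val(x)>1$.
\end{lemma}
\begin{proof}
Apart from finitely many initial terms, the values of the prefixes split into $|v|$ sequences of the form $(g\val(x)^nh)_{n\ge0}$. If $\val(x)>1$, each of them is strictly increasing. Otherwise none of them ever increases, and then a strictly increasing subsequence has at most one term from each.
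\end{proof}

\begin{theorem}[Kozachinskiy \cite{Koz24}]\label{thm:koz}
Every energy condition over a totally ordered group is prefix-independent and bi-positional.
\end{theorem}

It follows that $\En(\TT,\val)$ has finite index and is $\TT$-determined. For the latter, apply the theorem to the product of an arena with $\TT$, labeled by the transitions of $\TT$. Theorem~\ref{thm:koz} is not needed for the proof of the conjecture itself, only for the converse statements and for comparing winners.

\section{Priorities of a Signing}\label{sec:priorities}

In this section we assign a priority to every path of a signed graph (Definition~\ref{def:priority}). We first order the paths and complete the order (Lemma~\ref{lem:cuts}). Then we show that every element of the completion has a partial inverse (Lemma~\ref{lem:inverse}), from which its priority is obtained.

\begin{definition}\label{def:signing}
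A \emph{signing} of a graph declares each loop \emph{positive} or \emph{negative} such that the following hold.
\begin{itemize}
\item[(R)] If $xy$ is a loop, then $yx$ has the same sign as $xy$.
\item[(C)] If $x$ and $y$ are loops at the same vertex with the same sign, then $xy$ has this sign.
\end{itemize}
\end{definition}

On a graph with one vertex, the edges form an alphabet and the loops are the non-empty words. A parity condition gives a signing: the letters are numbers, and a word is positive if its least letter is even. Our running example combines this with a counter.

\begin{example}\label{ex:stairs}
Take the letters $\up,\dn,\good,\bad$. The height of a position in a word is the number of $\up$ before it minus the number of $\dn$ before it. A word is positive if it has more $\up$ than $\dn$, and negative if it has fewer. A word with equally many is positive if it contains a $\good$ that is at least as high as every $\bad$, and negative otherwise. Rotating such a word shifts all heights by the same amount, and concatenating two such words keeps the heights. From this, (R) and (C) follow.
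\end{example}

Until Theorem~\ref{thm:group} we fix a strongly connected graph $\Gamma$ with a signing. Let $\Pi_{pq}$ be the set of paths from $p$ to $q$, and let $N_p$ consist of $\varepsilon_p$ and the negative loops at $p$. Then $N_p$ and $\Pi_{pp}\setminus N_p$ are both closed under concatenation, and
\begin{equation}\label{eq:rot}
xy\in N_p\iff yx\in N_q\qquad\text{for } x\in\Pi_{pq},\ y\in\Pi_{qp}.
\end{equation}

We want to identify two paths in $\Pi_{pq}$ if the same paths $z$ close them to negative loops. This is the progress congruence from the introduction. Its classes need not have inverses in any sense. For example, there may be no largest $z$ that closes a given path to a negative loop. We therefore allow a set of paths to act as one path, which is closed negatively by $z$ if all its members are.

\begin{definition}\label{def:cuts}
For $X\subseteq\Pi_{pq}$ let
\[
X^\perp=\{z\in\Pi_{qp}\mid xz\in N_p\text{ for all }x\in X\}.
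\]
We call $X$ a \emph{cut} if $X=X^{\perp\perp}$. The cuts contained in $\Pi_{pq}$ form the set $Q_{pq}$, which is ordered by inclusion, written $\le$. The product of $s\in Q_{pq}$ and $t\in Q_{qr}$ is $st=(s\circ t)^{\perp\perp}\in Q_{pr}$, where $X\circ Y=\{xy\mid x\in X,\ y\in Y\}$. For a path $x$ we put $[x]=\{x\}^{\perp\perp}$.
\end{definition}

The operation $\perp$ reverses inclusions, and $X\subseteq X^{\perp\perp}$ by \eqref{eq:rot}. Hence $X^{\perp\perp\perp}=X^\perp$, so every $X^\perp$ is a cut. We have $[x]=[y]$ if and only if $\{x\}^\perp=\{y\}^\perp$, which is the identification that we wanted. We regard the sets $Q_{pq}$ as disjoint, and we only write products and comparisons in which the vertices match.

\begin{lemma}\label{lem:cuts}
\begin{enumerate}[label=(\alph*)]
\item Each $Q_{pq}$ is linearly ordered.
\item The product is associative and monotone in both arguments, and $[xy]=[x][y]$. The cut $1_p=[\varepsilon_p]$ is neutral and equals $N_p$. A loop $x$ at $p$ is positive if and only if $[x]>1_p$.
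\item For $s\in Q_{pq}$ and $t\in Q_{qp}$ we have $st\le1_p\iff ts\le1_q\iff s\le t^\perp$. In particular, for $s,s'\in Q_{pq}$ we have $s\le s'\iff s(s')^\perp\le 1_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), suppose that $s,t\in Q_{pq}$ are incomparable, and take $x\in s\setminus t$ and $y\in t\setminus s$. Since $s$ and $t$ are cuts, there are $z\in s^\perp$ and $z'\in t^\perp$ such that $zy$ and $z'x$ are positive loops at $q$. Then $zyz'x$ is positive, and so is its rotation $xzyz'$. But $xz$ and $yz'$ are in $N_p$, and hence so is $xzyz'$. This is a contradiction.

For (b), let $X\subseteq\Pi_{pq}$, $Y\subseteq\Pi_{qr}$ and $z\in\Pi_{rp}$. Using \eqref{eq:rot} for the last condition, we have
\[
z\in(X\circ Y)^\perp\iff Y\circ\{z\}\subseteq X^\perp\iff\{z\}\circ X\subseteq Y^\perp .
\]
So $(X\circ Y)^\perp$ does not change if $X$ is replaced by $X^{\perp\perp}$ or $Y$ by $Y^{\perp\perp}$. This gives associativity, $[xy]=[x][y]$, and the neutrality of $1_p$. Monotonicity is clear. Further, $\{\varepsilon_p\}^\perp=N_p$, and $N_p^\perp=N_p$ because $N_p$ contains $\varepsilon_p$ and is closed under concatenation. Thus $1_p=N_p$. As $N_p$ is a cut, $[x]\le1_p$ is equivalent to $x\in N_p$, and the last claim follows by (a).

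For (c), since $N_p$ is a cut, $st\le 1_p$ means $s\circ t\subseteq N_p$. By \eqref{eq:rot} this is equivalent to $t\circ s\subseteq N_q$, which means both $ts\le1_q$ and $s\le t^\perp$. For the second statement take $t=(s')^\perp$.
\end{proof}

From now on we write $1$ for each $1_p$. The next lemma is the reason for passing to cuts.

\begin{lemma}\label{lem:inverse}
\begin{enumerate}[label=(\alph*)]
\item For every $s\in Q_{pq}$ there is a $t\in Q_{qp}$ with $sts=s$.
\item If $e,f\in Q_{pp}$ are idempotent, then $ef=fe\in\{e,f\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $r=ss^\perp s$. We have $ss^\perp\le1$, so $r\le s$. If $r=s$, take $t=s^\perp$. Otherwise $s\not\le r$, so $sr^\perp>1$ by Lemma~\ref{lem:cuts}, and hence $sr^\perp s\ge s$. On the other hand, $(ss^\perp)(sr^\perp)=rr^\perp\le1$. Exchanging the two factors by Lemma~\ref{lem:cuts}(c) gives $(sr^\perp s)s^\perp\le1$, that is, $sr^\perp s\le s$. So $t=r^\perp$ works.

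For (b), assume $e\le f$. Then both $ef$ and $fe$ lie between $ee=e$ and $ff=f$. If $ef\le1$, then also $fe\le1$, and we get $ef=e(ef)\le e$ and $fe=(fe)e\le e$. So both products equal $e$. Otherwise $ef>1$ and $fe>1$, and we get $ef=(ef)f\ge f$ and $fe=f(fe)\ge f$. So both equal $f$.
\end{proof}

If we add a zero as the value of all products whose vertices do not match, the cuts form a semigroup to which Fact~\ref{fact:inverse} applies. So every $s\in Q_{pq}$ has an inverse $s^{-1}\in Q_{qp}$ in the sense of that fact.

\begin{definition}\label{def:priority}
A \emph{priority at $p$} is an idempotent $e\in Q_{pp}$. It is \emph{positive} if $e>1$, and \emph{negative} if $e\le1$. For priorities at $p$ we write $e\sqsubseteq f$ if $ef=e$. For a cut $s$, we call $\pi(s)=ss^{-1}$ the \emph{priority of $s$}, and we put $\rho(s)=s^{-1}s$.
\end{definition}

By Lemma~\ref{lem:inverse}(b), $\sqsubseteq$ is a linear order, and its greatest element is $1$. It should not be confused with $\le$. As for parity conditions, a $\sqsubseteq$-smaller priority is more significant: it absorbs the larger ones. The priority $\pi(s)$ is the most significant one that can be put in front of $s$ without changing it.

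\begin{lemma}\label{lem:priority}
\begin{enumerate}[label=(\alph*)]
\item We have $\pi(st)=s\,\pi(t)\,s^{-1}\sqsubseteq\pi(s)$ and $\rho(st)=t^{-1}\rho(s)\,t$. If $\rho(s)\sqsubseteq\pi(t)$, then $\pi(st)=\pi(s)$ and $stt^{-1}=s$.
\item The map $c_t\colon f\mapsto t^{-1}ft$ is an isomorphism with respect to $\sqsubseteq$ from $\{f\mid f\sqsubseteq\pi(t)\}$ onto $\{f\mid f\sqsubseteq\rho(t)\}$. Its inverse is $f\mapsto tft^{-1}$.
\item The priorities $\pi(s)$ and $\rho(s)$ are both positive or both negative.
\item Let $s\in Q_{pp}$. If $s>\pi(s)$, then $s>1$. If $s<\pi(s)$, then $s\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The identities in (a) follow from $(st)^{-1}=t^{-1}s^{-1}$, and $\pi(s)\pi(st)=\pi(st)$ gives the inequality. If $\rho(s)\sqsubseteq\pi(t)$, then $stt^{-1}=s\rho(s)\pi(t)=s\rho(s)=s$, and hence $\pi(st)=ss^{-1}$.

For (b), let $f,f'\sqsubseteq\pi(t)$. Then $t\,c_t(f)\,t^{-1}=\pi(t)f\pi(t)=f$ and $c_t(f)c_t(f')=c_t(ff')$. So $c_t$ preserves $\sqsubseteq$, and it maps $\pi(t)$ to $\rho(t)$. The same argument applies to $t^{-1}$.

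Claim (c) is an instance of Lemma~\ref{lem:cuts}(c). For (d), note that $s=\pi(s)s$. So $s\le1$ implies $s\le\pi(s)$, and $s>1$ implies $s\ge\pi(s)$.
\end{proof}

By (a), extending a path can only make its priority more significant. This is the property called weakness in \cite{BL24}. By (d), a loop whose cut differs from its priority gets its sign from the comparison of the two. All other loops have the sign of their priority, as in a parity condition.

\begin{example}\label{ex:stairs2}
In Example~\ref{ex:stairs} we have $[\up\dn]=[\dn\up]=1$. So $[\up]$ has the inverse $[\dn]$ and the priority $1$, and $\up$ is positive because $[\up]>1$. For each $n\ge0$, the cut $e_n=[\up^n\good\dn^n]$ is a positive priority, since repeating a letter $\good$ at the same height never matters. A higher $\good$ makes a lower one irrelevant, so $e_{n+1}\sqsubseteq e_n$. The two are different, as one sees by appending $\up^{n+1}\bad\dn^{n+1}$. Thus there are infinitely many priorities, and conjugation by $[\up]$ moves $e_n$ to $e_{n+1}$.
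\end{example}

\section{Joining the Priorities}\label{sec:join}

For a parity condition, an ordered group is obtained by taking one copy of $\mathbb{Z}$ for each priority and ordering the product lexicographically. Example~\ref{ex:stairs2} shows that in general the priorities cannot be treated separately, because conjugation moves them. In this section we instead assign a sign to each closed walk of $\Gamma$ (Definition~\ref{def:sg}). We show that these signs behave like the signs in an ordered group (Lemma~\ref{lem:laws}), which then gives Theorem~\ref{thm:group}.

We put $[\bar a]=[a]^{-1}$ for each edge $a$, extend $[\cdot]$ to walks by taking products, and write $\pi(w)$ for $\pi([w])$. The following graph records how walks act on the cuts of a fixed priority $e$. Its critical edges are the places at which a walk attains the priority $e$.

\begin{definition}\label{def:lift}
Let $e$ be a priority at $p$. The vertices of the graph $\Gamma_e$ are the cuts $s\in Q_{pq}$, for arbitrary $q$, with $\pi(s)=e$. For each such $s$ and each edge $a$ of $\Gamma$ that leaves $q$ and satisfies $\rho(s)\sqsubseteq\pi(a)$, there is an edge $(s,a)$ from $s$ to $s[a]$. It is labeled by $a$, and it is \emph{critical} if $\rho(s)=\pi(a)$. A \emph{lift} of a walk $w$ of $\Gamma$ is a walk in $\Gamma_e$ that is labeled by $w$.
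\end{definition}

The cut $s[a]$ is a vertex of $\Gamma_e$ by Lemma~\ref{lem:priority}(a). Also $e$ itself is a vertex, with $\rho(e)=e$.

\begin{lemma}\label{lem:lift}
Let $s\in Q_{pq}$ be a vertex of $\Gamma_e$, and let $w$ be a walk of $\Gamma$ that starts at $q$. Then $w$ has a lift from $s$ if and only if $\rho(s)\sqsubseteq\pi(w)$. The lift is unique and ends in $s[w]$. If $w$ is non-empty, the lift uses a critical edge if and only if $\rho(s)=\pi(w)$.
\end{lemma}
\begin{proof}
The claim is trivial for the empty walk, and it holds by definition if $w$ is an edge. Let $w=\bar a$. If an edge $(s',a)$ ends in $s$, then $s'=s[\bar a]$ by Lemma~\ref{lem:priority}(a). By Lemma~\ref{lem:priority}(b), we also have $\rho(s)=c_{[a]}(\rho(s'))\sqsubseteq\rho([a])=\pi(\bar a)$, with equality if and only if the edge is critical. Conversely, let $\rho(s)\sqsubseteq\pi(\bar a)$. Then $s'=s[\bar a]$ is a vertex with $\rho(s')\sqsubseteq\rho([\bar a])=\pi(a)$ and $s'[a]=s$, so there is such an edge.

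Now let $w=bw'$ for a step $b$ and a non-empty walk $w'$, and put $t=[b]$. We have
\[
\pi(w)=t\,\pi(w')\,t^{-1}=c_t^{-1}\big(\rho(t)\pi(w')\big),
\]
and $\rho(t)\pi(w')$ is the $\sqsubseteq$-minimum of its two factors. Moreover, $c_t(\rho(s))=\rho(st)$ whenever $\rho(s)\sqsubseteq\pi(t)$. Hence $\rho(s)\sqsubseteq\pi(w)$ holds if and only if $\rho(s)\sqsubseteq\pi(b)$ and $\rho(st)\sqsubseteq\pi(w')$. In this case, $\rho(s)=\pi(w)$ holds if and only if one of these two inequalities is an equality. The claim follows by induction.
\end{proof}

Fix a linear order on the edges of $\Gamma$. We order the critical edges $(s,a)$ of $\Gamma_e$ first by $a$ and then by $s$. Let $\Phi_e$ be the free group on these edges. It carries the Magnus order if $e$ is positive, and the reverse of the Magnus order if $e$ is negative. Thus a non-empty product of critical edges has the sign of $e$. If $w$ has a lift from the vertex $s$ of $\Gamma_e$, let $\kappa(s,w)\in\Phi_e$ be the product of the critical edges on this lift, in the order in which they occur, where an edge that is traversed backwards contributes its inverse.

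The next lemma says that these structures look the same from every vertex.

\begin{lemma}\label{lem:translate}
Let $s$ be a vertex of $\Gamma_e$ and $f=\rho(s)$. Then $t\mapsto st$ is an isomorphism from $\Gamma_f$ to $\Gamma_e$ that maps $f$ to $s$. It preserves labels, critical edges and the order $\le$, and it induces an isomorphism of ordered groups from $\Phi_f$ to $\Phi_e$.
\end{lemma}
\begin{proof}
If $\pi(t)=f$, then $\pi(st)=e$ and $\rho(st)=t^{-1}ft=\rho(t)$. In the same way, $t'\mapsto s^{-1}t'$ maps the vertices of $\Gamma_e$ to those of $\Gamma_f$, and the two maps are inverse to each other. As they preserve $\rho$, the edge $(t,a)$ corresponds to $(st,a)$, and one is critical if and only if the other is. Both maps are monotone, so they preserve the order of the critical edges. Finally, $e$ and $f$ have the same sign by Lemma~\ref{lem:priority}(c), and Fact~\ref{fact:magnus} applies.
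\end{proof}

The sign of a closed walk $w$ is found by up to three tests. If its lift is not closed, we compare the two ends. If the lift is closed, we look at $\kappa(s,w)$. For a loop of $\Gamma$, lifted from its own priority, one of these two tests succeeds. For a general walk, the critical edges may cancel. We then delete them and sort the remaining steps into shorter closed walks.

Formally, suppose that the lift of $w$ from $s$ is closed and that $\kappa(s,w)=1$. The \emph{position} of a step of $w$ is $\kappa(s,w')$, where $w'$ is the part of $w$ before this step. For $\varphi\in\Phi_e$, the \emph{piece} $w_\varphi$ is the subsequence of $w$ formed by the steps that have position $\varphi$ and are lifted to non-critical edges. Only finitely many pieces are non-empty.

\begin{lemma}\label{lem:pieces}
In this situation, every non-empty piece $w_\varphi$ is a closed walk of $\Gamma$. Its first vertex depends only on $s$ and $\varphi$.
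\end{lemma}
\begin{proof}
The values $\kappa(s,w')$ for the prefixes $w'$ of $w$ trace a closed walk from $1$ in the Cayley graph of $\Phi_e$, which is a tree. When this walk leaves $\varphi$ and later returns for the first time, it uses the same edge of the tree in both directions. So the lift uses the same critical edge in both directions, and it comes back to the vertex of $\Gamma_e$ from which it left. Consequently, the segments of the lift during which the value is $\varphi$ fit together to a walk in $\Gamma_e$, and its label is $w_\varphi$.

If $\varphi=1$, this walk starts and ends in $s$. Otherwise, the first arrival at $\varphi$ and the last departure from $\varphi$ both use the edge of the tree that connects $\varphi$ with its neighbor on the way to $1$. So the walk starts and ends in the same end of the corresponding critical edge, and this end is determined by $\varphi$.
\end{proof}

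\begin{definition}\label{def:sg}
Let $w$ be a closed walk of $\Gamma$ that has a lift from a vertex $s$ of $\Gamma_e$. We define $\sg(s,w)\in\{-1,0,1\}$ by the first of the following rules that applies.
\begin{enumerate}[label=(\arabic*)]
\item If $s[w]>s$, then $\sg(s,w)=1$. If $s[w]<s$, then $\sg(s,w)=-1$.
\item If $\kappa(s,w)\ne1$, then $\sg(s,w)$ is the sign of $\kappa(s,w)$ in $\Phi_e$.
\item Otherwise $\sg(s,w)=\sg(w_\varphi)$ for the least $\varphi\in\Phi_e$ with $\sg(w_\varphi)\ne0$. If there is no such $\varphi$, then $\sg(s,w)=0$.
\end{enumerate}
Here $\sg(w)=0$ if $w$ is empty, and $\sg(w)=\sg(\pi(w),w)$ otherwise.
\end{definition}

The recursion is well founded. By Lemma~\ref{lem:lift}, the lift of a non-empty $w$ from $\pi(w)$ uses a critical edge, so all its pieces are shorter than $w$. This defines $\sg(w)$ by induction on the length, and afterwards $\sg(s,w)$ for all $s$. The choice of $s$ turns out not to matter, which allows us to compare several walks inside one graph $\Gamma_e$.

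\begin{lemma}\label{lem:independent}
If the closed walk $w$ has a lift from $s$, then $\sg(s,w)=\sg(w)$.
\end{lemma}
\begin{proof}
For the empty walk both sides are $0$, so let $w$ be non-empty, and put $f=\rho(s)$. By Lemma~\ref{lem:translate}, $\sg(s,w)=\sg(f,w)$. If $f=\pi(w)$, we are done. Otherwise the lift from $f$ uses no critical edge. If this lift is closed, then rule~(3) applies with the single piece $w_1=w$, and it gives $\sg(w)$.

Suppose that $f[w]>f$. Then $[w]\le\pi(w)$ is impossible, since it implies $f[w]\le f\pi(w)=f$. So $\pi(w)[w]=[w]>\pi(w)$, and $\sg(w)=1=\sg(f,w)$. The case $f[w]<f$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:laws}
\begin{enumerate}[label=(\alph*)]
\item If $b$ is a step and $xb\bar by$ is a closed walk, then $\sg(xb\bar by)=\sg(xy)$.
\item If $xy$ is a closed walk, then $\sg(yx)=\sg(xy)$.
\item Let $x$ and $y$ be closed walks at the same vertex with $\sg(x)\cdot\sg(y)\ne-1$. Then $\sg(xy)$ is the sign of the integer $\sg(x)+\sg(y)$.
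\end{enumerate}
\end{lemma}
\begin{proof}
Each claim is proved by induction on the length of the walk, and we use Lemma~\ref{lem:independent} throughout.

\medskip\noindent
(a) Let $w=xb\bar by$ and $e=\pi(w)$. The lift of $w$ from $e$ traverses one edge back and forth on $b\bar b$. Omitting these two steps gives a lift of $xy$ with the same end and the same value of $\kappa$. So the same rule applies to both walks, and rules (1) and (2) give the same result. Consider rule~(3). If the omitted edge is critical, the two walks have the same pieces. Otherwise they differ in one piece, from which $b\bar b$ is removed. This piece is shorter than $w$, so its sign does not change by induction.

\medskip\noindent
(b) We may assume that $x$ and $y$ are non-empty. Let $e=\pi(xyx)$ and $s=e[x]$. Then $xy$ has a lift from $e$, and $yx$ has a lift from $s$. We compare $\sg(e,xy)$ with $\sg(s,yx)$.

Multiplication by $[x]$ from the right maps $e$ to $s$ and $e[xy]$ to $s[yx]$. It is monotone, and on vertices from which $x$ has a lift it is undone by $[\bar x]$. So $e[xy]$ compares with $e$ in the same way as $s[yx]$ compares with $s$. This settles rule~(1).

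Now assume that both lifts are closed. Then one is a rotation of the other. With $\gamma=\kappa(e,x)$ we have $\kappa(s,yx)=\gamma^{-1}\kappa(e,xy)\gamma$. Conjugate elements of an ordered group have the same sign, which settles rule~(2).

Finally, assume that $\kappa(e,xy)=1$, so that $\kappa(s,y)=\gamma^{-1}$. A step that has position $\varphi$ in $xy$ then has position $\gamma^{-1}\varphi$ in $yx$. Hence $(yx)_{\gamma^{-1}\varphi}$ is a rotation of $(xy)_\varphi$. The lift of $xyx$ from $e$ uses a critical edge, and its last part repeats its first part. So already the lift of $xy$ uses a critical edge, and its pieces are shorter than $xy$. By induction, corresponding pieces have the same sign. Since $\varphi\mapsto\gamma^{-1}\varphi$ preserves the order, rule~(3) gives the same result for both walks.

\medskip\noindent
(c) We may again assume that $x$ and $y$ are non-empty. Let $e=\pi(xy)$ and $s=e[x]$. Then $\sg(x)=\sg(e,x)$ and $\sg(y)=\sg(s,y)$.

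Suppose that $s>e$. Then $\sg(x)=1$, so $\sg(y)\ne-1$, and therefore $s[y]\ge s$. Hence $e[xy]>e$ and $\sg(xy)=1$, as required. The case $s<e$ is symmetric. If $s=e$ and $e[y]\ne e$, then $e[xy]=e[y]$, and rule~(1) gives $\sg(xy)=\sg(y)\ne0$, as required.

In the remaining case, the lifts of $x$ and $y$ from $e$ are closed, and $\kappa(e,xy)=\kappa(e,x)\kappa(e,y)$. If a factor is different from $1$, then it has the sign of the respective walk. So the two factors do not have opposite signs, and if one of them is different from $1$, the claim follows from rule~(2).

So assume that both factors are $1$. By Lemma~\ref{lem:pieces}, $(xy)_\varphi=x_\varphi y_\varphi$ is a product of closed walks at the same vertex, and it is shorter than $xy$. If $\sg(x_\varphi)=\sg(y_\varphi)=0$, then $\sg((xy)_\varphi)=0$ by induction. If this holds for all $\varphi$, then $x$, $y$ and $xy$ all have sign $0$. Otherwise, let $\varphi$ be least such that $\sg(x_\varphi)$ and $\sg(y_\varphi)$ are not both $0$. By rule~(3), $\sg(x_\varphi)\in\{0,\sg(x)\}$ and $\sg(y_\varphi)\in\{0,\sg(y)\}$. So these two signs are not opposite, and their sum is non-zero and has the same sign as $\sg(x)+\sg(y)$. By induction, this is the sign of $(xy)_\varphi$, and by rule~(3) it is the sign of $xy$.
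\end{proof}

We can now prove the main result on signings. The graph is no longer assumed to be strongly connected.

\begin{theorem}\label{thm:group}
For every signing of a graph $\Gamma$ there is a valuation $\val$ in an ordered group such that $\val(x)>1$ for all positive loops $x$ and $\val(x)<1$ for all negative loops $x$. The group can be chosen as the free group on the edges of $\Gamma$ with a suitable order, with $\val(a)=a$.
\end{theorem}
\begin{proof}
Assume first that $\Gamma$ is strongly connected. We check that $\sg$ extends the signing. Let $x$ be a loop and $e=\pi(x)$, so that $e[x]=[x]$. If $[x]\ne e$, then by rule~(1) and Lemma~\ref{lem:priority}(d), $\sg(x)=1$ if $[x]>1$, and $\sg(x)=-1$ if $[x]\le 1$. If $[x]=e$, then the lift of $x$ from $e$ is closed. It uses a critical edge and no backward step, so $\kappa(e,x)$ is a non-empty product of critical edges. By rule~(2), $\sg(x)=1$ if $e>1$, and $\sg(x)=-1$ if $e\le 1$. In both cases, $\sg(x)$ is the sign of the loop $x$ by Lemma~\ref{lem:cuts}(b).

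Fix a vertex $p$. Let $H$ be the group of closed walks at $p$ modulo cancellation of factors $b\bar b$. By Lemma~\ref{lem:laws}(a), $\sg$ is well defined on $H$. By (a) and (b), it is invariant under conjugation. Applying (c) to $w$ and $\bar w$ shows that $\sg(\bar w)=-\sg(w)$, because $\sg(w\bar w)=0$. Using (c) again, $K=\{w\in H\mid\sg(w)=0\}$ is a normal subgroup, and $\sg$ is constant on its cosets. In $G=H/K$, the elements of sign $1$ form a set that is closed under products and conjugation, does not contain $1$, and contains exactly one of $g$ and $g^{-1}$ for each $g\ne1$. Hence $G$ is an ordered group if we let $g<g'$ whenever $\sg(g^{-1}g')=1$.

For each vertex $q$ choose a walk $z_q$ from $p$ to $q$. For an edge $a$ from $q$ to $r$, let $\val(a)$ be the class of $z_qa\bar z_r$ in $G$. For a loop $x$ at $q$, the value $\val(x)$ is the class of $z_qx\bar z_q$. Its sign is $\sg(x)$ by Lemma~\ref{lem:laws}(a) and (b). This proves the first statement for strongly connected graphs.

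In general, each loop lies in one strongly connected component. We take the direct sum of the groups for the components, ordered lexicographically along any linear order of the components, and give the value $1$ to all edges between components.

For the last statement, extend $\val$ to a homomorphism on the free group on the edges. Declare $g>1$ if $\val(g)>1$, or if $\val(g)=1$ and $g>1$ in the Magnus order. This makes the free group an ordered group in which the loops have the required signs.
\end{proof}

\section{Games on Finite Arenas}\label{sec:games}

We now apply Theorem~\ref{thm:group} to games. The only game-theoretic input is the following lemma, which uses arenas with a single choice between two cycles.

\begin{lemma}\label{lem:gamesigning}
Let $W$ have finite index and be one-player $\MM$-determined. Let $\TT$ be the reachable part of the product of $\MM$ and $\TT_W$. Call a loop of $\TT$ at $q$ with label $v$ positive if $uv^\omega\in W$ for the words $u$ that lead to $q$, and negative otherwise. This is a signing of $\TT$.
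\end{lemma}
\begin{proof}
All words that lead to $q$ are $\sim_W$-equivalent, so the sign is well defined. Property~(R) holds because $u(vv')^\omega=uv(v'v)^\omega$.

For (C), let $v$ and $v'$ label negative loops at $q$, and let $u$ lead to $q$. Consider an arena owned by Eve, in which a path labeled $u$ leads to a vertex with two cycles labeled $v$ and $v'$. If $u(vv')^\omega\in W$, then Eve can win, so she has a winning strategy based on $\MM$. But $\MM$ is in the same state at every visit to the branching vertex. So this strategy always picks the same cycle and produces $uv^\omega$ or $u(v')^\omega$, neither of which is in $W$. Hence the loop labeled $vv'$ is negative. For two positive loops, give the arena to Adam.
\end{proof}

\begin{theorem}\label{thm:games}
Let $W$ have finite index and be one-player $\MM$-determined, and let $\TT$ be the reachable part of the product of $\MM$ and $\TT_W$. Then there is a valuation $\val$ of $\TT$ in an ordered group such that $W$ and $\En(\TT,\val)$ contain the same ultimately periodic words. If $W$ is $\MM$-determined, then the two conditions have the same winner in every arena and from every vertex.
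\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:group} to the signing from Lemma~\ref{lem:gamesigning}. Since $\TT$ has finitely many states, every ultimately periodic word can be written as $uv^\omega$ such that $v$ labels a loop $x$ at the state reached by $u$. This word is in $W$ if and only if $x$ is positive, which is equivalent to $\val(x)>1$. The first claim follows from Lemma~\ref{lem:energy}.

For the second claim, recall that $\En(\TT,\val)$ is $\TT$-determined. Suppose that one player wins for $W$ and the other player wins for $\En(\TT,\val)$ from the same vertex. Let them play winning strategies based on $\MM$ and $\TT$, respectively. The resulting play is ultimately periodic, and its label lies in exactly one of the two conditions. This contradicts the first claim.
\end{proof}

Conversely, every condition $\En(\TT,\val)$ has finite index and is $\TT$-determined. So, as far as ultimately periodic words are concerned, the conditions of finite index that are $\MM$-determined for some $\MM$ are exactly the energy conditions. For a single state we obtain the conjecture, which is the implication from (i) to (iv) below.

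\begin{corollary}[Kozachinskiy's conjecture]\label{cor:conjecture}
For a prefix-independent condition $W\subseteq\Sigma^\omega$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $W$ has the same ultimately periodic words as some prefix-independent bi-positional condition.
\item The set $\{v\in\Sigma^+\mid v^\omega\in W\}$ and its complement in $\Sigma^+$ are closed under concatenation.
\item The free group $F(\Sigma)$ can be made an ordered group such that $v^\omega\in W\Leftrightarrow v>1$ for all $v\in\Sigma^+$.
\item $W$ has the same ultimately periodic words as some energy condition over a totally ordered group.
\end{enumerate}
\end{corollary}
\begin{proof}
Lemma~\ref{lem:gamesigning} for the TS with one state shows that (i) implies (ii). The two sets in (ii) are closed under rotation because $W$ is prefix-independent. So Theorem~\ref{thm:group} for the graph with one vertex shows that (ii) implies (iii). Lemma~\ref{lem:energy} leads from (iii) to (iv), and Theorem~\ref{thm:koz} from (iv) to (i).
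\end{proof}

The theory of ordered groups now becomes available for bi-positional conditions. As an example, we show that over a finite alphabet every such condition is a mean-payoff condition on periodic words, except for the treatment of ties.

\begin{corollary}\label{cor:weights}
Let $\Sigma$ be finite, and let $W$ be prefix-independent and bi-positional. Then there are real weights for the letters, not all zero, such that $v^\omega\in W$ if the total weight of $v$ is positive, and $v^\omega\notin W$ if it is negative.
\end{corollary}
\begin{proof}
Order $F(\Sigma)$ as in Corollary~\ref{cor:conjecture}(iii). Every non-trivial finitely generated ordered group has a non-zero monotone homomorphism to $(\mathbb{R},+)$. It is obtained by factoring out the largest proper convex subgroup and applying H\"older's theorem, see \cite[Chapter~2]{CR16}. The images of the letters are the weights.
\end{proof}

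Finally, we show that the class of groups in the classification cannot be restricted.

\begin{proposition}\label{prop:needed}
For every ordered group $G$ there is a prefix-independent bi-positional condition $W$ with the following property. If an energy condition over a totally ordered group $G'$ has the same periodic words as $W$, then $G$ is a quotient of a subgroup of $G'$.
\end{proposition}
\begin{proof}
Let $A$ be a non-empty generating set of $G$, and let $\Sigma$ consist of $A$ and a new letter $\tilde a$ for each $a\in A$. Let $W$ be the energy condition with $\val(a)=a$ and $\val(\tilde a)=a^{-1}$. Let $\val'$ be a valuation in $G'$ that yields the same periodic words. Since $(a\tilde a)^\omega\notin W$, Lemma~\ref{lem:energy} gives $\val'(\tilde a)\le\val'(a)^{-1}$.

Consider a non-empty group word $g$ over $A$ that evaluates to $1$ when each $a$ is replaced by $\val'(a)$. Let $v\in\Sigma^+$ be obtained from $g$ by writing $\tilde a$ for each $a^{-1}$. Then $\val'(v)\le1$, so $v^\omega\notin W$, and thus $g\le1$ in $G$. The same argument applies to $g^{-1}$, so $g=1$ in $G$. Hence $\val'(a)\mapsto a$ extends to a homomorphism from the subgroup generated by $\val'(A)$ onto $G$.
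\end{proof}

Taking for $G$ a free group of countably infinite rank shows that no class of groups with a common non-trivial law suffices. This rules out, for instance, the abelian groups and the solvable groups of bounded derived length.

\section{Conclusion}\label{sec:conclusion}

We have shown that on ultimately periodic words, the prefix-independent conditions that are bi-positional on finite arenas are exactly the energy conditions over totally ordered groups. For conditions of finite index, finite chromatic memory corresponds to letting a finite automaton produce the weights. The proof assigns a priority to each path and uses the priorities to extend the signs from loops to all closed walks.

Two questions remain. The first concerns conditions of infinite index. The condition that no prefix has more $\dn$ than $\up$ is bi-positional on finite arenas, but its ultimately periodic words already separate infinitely many residuals. So it is not covered by Theorem~\ref{thm:games}, and the assumption of finite index cannot be dropped there. Theorem~\ref{thm:group} allows infinite graphs and still describes the loops that return to a residual. A full classification would also have to describe the periods that keep changing the residual.

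The second question concerns effectiveness. Cuts are infinite sets of paths, and our construction gives no algorithm for comparing group elements. It would be interesting to know whether the order in Corollary~\ref{cor:conjecture}(iii) can be chosen decidable whenever the set of positive periods is decidable.

\end{document}
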